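\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\AAA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\calf}{\mathcal F}
\newcommand{\call}{\mathcal L}
\newcommand{\calb}{\mathcal B}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\tr}{\operatorname{tr}}

\title{Bessel Functions of Finite Reductive Groups,\\ Flag Manifolds and the Sato--Tate Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf 0. Introduction.} Let $G$ be a split connected reductive group over the field $k=\FF_q$ of characteristic $p$, with an irreducible root system, Weyl group $W$ and $N$ positive roots. The {\em Bessel function} of a representation $\pi$ of $G(k)$ is
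\[ J_\pi(g)=q^{-N}\sum_{u\in U(k)}\psi_U(u)\,\tr\pi(gu), \]
where $\psi_U$ is a non-degenerate character of a maximal unipotent subgroup $U$. On the open Bruhat cell, which contains almost all elements of the group, $J_\pi$ is determined by the numbers $J_\pi(\dot w_0t)$ with $t$ in the maximal torus. For $G=SL_2$ these numbers are Kloosterman sums, and their distribution is given by Katz's Sato--Tate law \cite{K}.

We find the distribution of $q^{N/2}J_\pi(\dot w_0t)$, as $q\to\infty$, for every $G$. For the Steinberg representation it is that of the trace of a random matrix in $USp(|W|)$ if $N$ is odd, and in $SO(|W|)$ if $N$ is even. For Deligne--Lusztig representations in general position, cuspidal ones included, the absolute value is governed by the same group when $-1\in W$, and by $SU(|W|)$ otherwise. The Lie algebras of the underlying monodromy groups are computed in all characteristics. When $p=2$ and the Lie algebra is orthogonal, we do not decide between $SO$ and $O$. The last section contains the precise statement and a comparison with earlier work.

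\bigskip

{\bf 1. The Kloosterman sheaf.} Let $B=TU$ and $TU^-$ be opposite Borel subgroups, and $\alpha_1,\dots,\alpha_r$ the simple roots. A pinning provides root subgroups $x_{\pm i}(y)$, lifts $\dot w$ of the elements of $W$, and homomorphisms $e_i:U\to\GG_a$, $f_i:U^-\to\GG_a$ of weights $\pm\alpha_i$. Put $e=\sum e_i$, and $f_a=\sum a_if_i$ for $a\in\AAA^r$. The simple roots identify the adjoint torus with $S=\GG_m^r\subset\AAA^r$. We take $\psi_U=\psi\circ e$, where $\psi$ is a non-trivial character of $k$.

Given a character $\chi$ of $T(k)$, define $\delta(u\dot w_0tu')=\psi(e(u))\chi(t)$ on the open cell of $G(k)$, and $\delta=0$ elsewhere. Put
\[ \Kl_\chi(a)=\sum_{v\in U^-(k)}\delta(v)\,\psi(f_a(v)). \]
The sum effectively runs over the smooth affine $N$-dimensional variety $R=U^-\cap B\dot w_0B$.

Let $\pi$ be the principal series representation on functions with $\phi(gtu)=\chi(t)\phi(g)$. The operator $P=q^{-N}\sum\psi_U(u)\pi(u)$ is a projector onto the line spanned by $\delta$, so that $P\pi(g)\delta=J_\pi(g)\delta$. Evaluation at $\dot w_0$ gives
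\begin{equation}\label{bessel}
J_\pi(\dot w_0t)=q^{-N}\chi(t)^{-1}\Kl_\chi(a(t)),\qquad a_i(t)=\pm\alpha_i(t)^{-1},
\end{equation}
with constant signs. For $\chi=1$ the vector $\delta$ lies in the Steinberg constituent, and (\ref{bessel}) is the Bessel function of the Steinberg representation.

\medskip

{\em Examples.} 1) For $SL_2$ we get $\sum_{y\ne0}\psi(ay+1/y)\eta(y)$. Denote by $\mathcal K(\eta)$ the corresponding sheaf on $\GG_m$. It is lisse of rank $2$, it is tame at $0$ with two inertial characters of ratio $\eta^{\pm1}$, and both its slopes at $\infty$ equal $1/2$ (see \cite{K}).

2) For $GL_3$ and $\chi=1$,
\[ \Kl_1(a_1,a_2)=\sum_{z(xy-z)\ne0}\psi\Big(a_1x+a_2y+\frac xz+\frac y{xy-z}\Big). \]

\medskip

We now pass to sheaves. Fix a prime $\ell\ne p$, and let $O$ be the ring of integers of a large finite extension of $\mathbb Q_\ell$. Coefficients are taken in a finite local $O$-algebra $\Lambda$, and $\chi$ takes values in $\Lambda^*$. Lisse $\Ql$-sheaves are then obtained by passing to the limit. Characters and their Artin--Schreier or Kummer sheaves are denoted by the same letters. Tensor products are derived.

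The $T$-torsor $G/U\to X=G/B$ is Zariski locally trivial. A {\em $\chi$-twisted sheaf} on $X$ is a sheaf on $G/U$ which in local trivializations has the form $F_0\boxtimes\chi$, and similarly for schemes over $X$. Twisted sheaves are locally ordinary sheaves, and their derived categories have the usual direct and inverse images. The tensor product of a $\chi$-twisted and a $\chi^{-1}$-twisted complex is an ordinary complex.

Write $C_w=UwB/B$ and $C^w=U^-wB/B$. These cells have dimensions $l(w)$ and $d(w)=N-l(w)$, and $R=C^1\cap C_{w_0}$. Over $C^w$ we trivialize the torsor by the section $U^-\dot wU/U$. We need the following twisted sheaves, all extended by zero:
\[ \begin{array}{lll}
\delta=\delta^\chi &\text{on } X, &\text{equal to } \psi(e(u))\chi(t) \text{ at } u\dot w_0t;\\
\delta_w &\text{on } X, &\text{equal to } \chi(t) \text{ at } u\dot wt;\\
\calf &\text{on } S\times X, &\text{equal to } \psi(f_a(v))\chi(t)^{-1} \text{ at } (a,vt).
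\end{array} \]
Here $u\in U$, $v\in U^-$, $t\in T$. The letter $D$ will stand for $\delta$ or one of the $\delta_w$.

Let $Z$ be a noetherian scheme over $\AAA^r\times X$ with an action of $U^-$ covering the action on $X$. We call a bounded below $\chi^{-1}$-twisted complex $F$ on $Z$ a {\em Whittaker complex} if its inverse image under the action is isomorphic to $\psi(f_a(v))\otimes F$. By smooth base change this property is preserved by direct and inverse images under equivariant maps. The stalk of a Whittaker complex vanishes at each point whose stabilizer contains a subgroup $\GG_a$ on which $f_a$ is a non-zero linear function. For $a\in S$ this applies to every point of $X$ outside $C^1$. Hence $\calf_a$ is {\em clean}: it coincides with the derived direct image from its open cell. For the same reason $\delta$ is clean.

\medskip

{\bf Lemma 1.} {\em If $h:Z'\to Z$ is an equivariant morphism over $\AAA^r\times X$ and $F$ is a Whittaker complex on $Z'$, then the natural map $Rh_*F\otimes D\to Rh_*(F\otimes D)$ is an isomorphism.}

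{\em Proof.} The Lie algebras of $U$ and $U^-$ together span the tangent space of $X$ at every point. Indeed, the set where they fail to do so is closed and $T$-invariant, and it contains no fixed point of $T$. It follows that the map
\[ U^-\times U\times X\to X\times X,\qquad (v,u,x)\mapsto(vx,ux), \]
is smooth. So is its base change $m:U^-\times U\times Z\to Z\times X$.

By equivariance, $m^*(Rh_*F\boxtimes D)$ is the inverse image of $Rh_*F\otimes D$ under the projection to $Z$, up to an invertible lisse factor coming from $U^-\times U\times\AAA^r$. The same holds for $F$ over $Z'$. Smooth base change therefore reduces the lemma to the K\"unneth formula $Rh_*F\boxtimes D=R(h\times1)_*(F\boxtimes D)$. This formula holds because $D$ is flat and, like any constructible sheaf over a field, universally locally acyclic (\cite{D1}, Th. finitude, 2.16 and Appendice). $\square$

\medskip

Let $I_w\delta$ be the complex on $G$ obtained by integrating $\delta$ over the translates of $U\dot wU/U$. Its stalk at $g$ is $R\Gamma_c(gU\dot wU/U,\delta)$. Put $(w\chi)(t)=\chi(w^{-1}(t))$.

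\medskip

{\bf Lemma 2.} {\em Over $\bar k$ we have $I_w\delta^\chi\simeq\delta^{w\chi}[-l(w)]$. For $\chi=1$ the isomorphism is defined over $k$.}

{\em Proof.} The complex $I_w\delta^\chi$ has the same equivariance as $\delta^{w\chi}$ under $U$ on the left and $B$ on the right. It therefore vanishes outside the open cell, and is the product of $\delta^{w\chi}$ with its own stalk at $\dot w_0$. Since $I_{sw}=I_sI_w$ when $l(sw)>l(w)$, it suffices to treat a simple reflection. A computation in $SL_2$ shows that the stalk is then $R\Gamma_c(\GG_m,\psi(\pm1/y)\eta(y))$ for some Kummer sheaf $\eta$. This Gauss sum complex is $\Lambda[-1]$, and Frobenius acts on it trivially if $\eta=1$. $\square$

\medskip

Denote by $\lan F,D\ran$ the direct image of $F\otimes D$ along the factor $X$. Let $\theta_w$ be the inverse image of $\chi$ under the homomorphism $S\to T$, $t\mapsto w^{-1}(t)t^{-1}$. Then, over $\bar k$ (over $k$ if $\chi=1$),
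\begin{equation}\label{gauss}
R\Gamma_c(C^w,\delta)\simeq\Lambda[-d(w)],\qquad \lan\calf,\delta_w\ran\simeq\theta_w[-l(w)].
\end{equation}
The first complex is the stalk of $I_{w_0w}\delta$ at $\dot w_0$. The second formula at the point $a=(1,\dots,1)$ is Lemma 2 with the roles of $U$ and $U^-$ exchanged. To get it over all of $S$, substitute $tvt^{-1}$ for $v\in U^-$, where $\alpha_i(t)=a_i$. This turns $f_a$ into $\sum f_i$, and multiplies the $T$-component of $v\in U\dot wTU$ by $w^{-1}(t)t^{-1}$.

\medskip

{\bf Theorem 1.} {\em The complex $K_\chi=\lan\calf,\delta\ran[N]$ is a lisse sheaf of free $\Lambda$-modules on $S$, compatible with change of $\Lambda$. With coefficients in $\Ql$ it is pure of weight $N$ and has trace function $(-1)^N\Kl_\chi$.}

{\em Proof.} Let $\xi$ be a geometric point of $\AAA^r$, let $\Sigma$ be the strict henselization at $\xi$, and let $h:\omega\to\Sigma$ be a geometric generic point. Define the complex of nearby cycles $\Psi$ as the restriction of $Rh_*\calf_\omega$ to $\xi\times X$. It is a Whittaker complex. Lemma 1 and proper base change give
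\begin{equation}\label{nearby}
\lan\Psi,D\ran=\lan\calf,D\ran_\omega .
\end{equation}
Conjugation by $S$ identifies $\calf$ with a constant family, which is locally acyclic. Thus $\Psi=\calf_\xi$ for $\xi$ in $S$, and (\ref{nearby}) says that the specialization maps of $K_\chi$ are isomorphisms. Hence $K_\chi$ has lisse cohomology sheaves.

Let $\call$ be the restriction of $\calf_a\otimes\delta$ to $R$, an invertible lisse sheaf. By cleanness and by Lemma 1, applied to the inclusion of $C^1$,
\[ R\Gamma_c(R,\call)=R\Gamma(X,\calf_a\otimes\delta)=R\Gamma(R,\call). \]
Since $R$ is smooth and affine, this complex is concentrated in degree $N$. It is perfect and commutes with change of $\Lambda$, so its cohomology is free. Purity follows from the equality $H^N_c=H^N$ and Deligne's theorem \cite{D2}. $\square$

\bigskip

{\bf 2. The local monodromy.} Denote by $V$ the geometric generic stalk of $K_\chi$. We describe it near the origin and near the coordinate axes of $\AAA^r$.

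\medskip

{\bf Theorem 2.} {\em $(1)$ As a representation of the inertia group at the origin, $V$ has a filtration with quotients $\theta_w$, $w\in W$. If $\chi=1$, the filtration is stable under the arithmetic decomposition group, and a geometric Frobenius element acts on the $w$-th quotient by $q^{d(w)}$.

$(2)$ As a representation of the geometric decomposition group at the generic point of the $i$-th axis, $V$ has a filtration with quotients
\[ \theta_w\otimes a_i^*\mathcal K(\chi\circ w^{-1}\alpha_i^\vee),\qquad w^{-1}\alpha_i>0. \]}

{\em Proof.} Take $\xi$ over the point in question. Call $w$ {\em relevant} if $f_a$, with $a$ evaluated at $\xi$, vanishes on the stabilizer of $wB$ in $U^-$. In case (1) every $w$ is relevant. In case (2) the condition is $w^{-1}\alpha_i>0$.

The stratification of $X$ by the cells $j_w:C^w\to X$ filters $\Psi$ with quotients $Rj_{w*}j_w^!\Psi$. The complex $j_w^!\Psi$ is a Whittaker complex on a single orbit. It vanishes unless $w$ is relevant, and then it equals $\call_w\otimes M_w$, where $\call_w$ is the sheaf $\psi(f_a(v))$ at $v\dot w$, and $M_w=R\Gamma(C^w,j_w^!\Psi\otimes\call_w^{-1})$ is a constant complex. By Lemma 1 we get a spectral sequence converging to the cohomology of $\lan\Psi,D\ran$ whose terms are the cohomology groups of
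\begin{equation}\label{pieces}
R\Gamma(C^w,\call_w\otimes D)\otimes M_w,\qquad w\ \text{relevant}.
\end{equation}
All this is functorial, hence compatible with the decomposition group.

To find $M_z$ for a relevant $z\in W$, take $D=\delta_z$. Choose a dominant cocharacter which is regular in case (1), and is orthogonal to $\alpha_i$ and to no other simple root in case (2). Its inverse contracts $C^w$ onto the fixed locus $C^w_0$, which is the point $wB$ in case (1) and the line $\{x_{-i}(y)wB\}$ in case (2). The sheaf $\call_w\otimes\delta_z$ is equivariant for this action up to a Kummer sheaf, and becomes equivariant when the cocharacter is replaced by a multiple. The contraction lemma (see \cite{Br}) says that its cohomology is that of its restriction to $C^w_0$. Now $wB$ lies in $C_w$, and in case (2) the rest of $C_0^w$ lies in $C_{s_iw}$, where $s_iw$ is not relevant. Therefore $R\Gamma(C^w,\call_w\otimes\delta_z)$ is $\Lambda$ for $w=z$ and zero otherwise. From (\ref{gauss}), (\ref{nearby}) and (\ref{pieces}) we obtain
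\[ M_z=\lan\Psi,\delta_z\ran=\theta_z[-l(z)]. \]

Next take $D=\delta$. The action map $U\times C^w\to X$ is smooth by the first sentence of the proof of Lemma 1. Thus the restriction of $\delta$ to $C^w$ is clean. By Poincar\'e duality on $C^w\cap C_{w_0}$, it suffices to compute $R\Gamma_c(C^w,\call_w\otimes\delta)$ and apply the result to the inverse characters.

In case (1) this is done in (\ref{gauss}). We find $R\Gamma(C^w,\delta)=\Lambda(-d(w))[-d(w)]$.

In case (2), $C^w$ is the disjoint union of the translates $x_{-i}(y)\dot s_i^{-1}C^{s_iw}$, $y\in\AAA^1$, and $\call_w=\psi(a_iy)$. The integral of $\delta$ over such a translate is the stalk of $I_{w_0s_iw}\delta$ at $x_{-i}(y)\dot s_i^{-1}\dot w_0$. For $y\ne0$ we have
\[ x_{-i}(y)\dot s_i^{-1}\in x_i(1/y)\,\alpha_i^\vee(-1/y)\,U^- . \]
By Lemma 2, these stalks form the sheaf $\psi(1/y)\,\chi(w^{-1}\alpha_i^\vee(y))$ placed in degree $d(w)-1$ and extended by zero at $y=0$. Integration against $\psi(a_iy)$ yields $\mathcal K(\chi\circ w^{-1}\alpha_i^\vee)$ in degree $d(w)$.

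In both cases all the complexes (\ref{pieces}) are concentrated in degree $N$, and the spectral sequence gives the required filtration of $V$. $\square$

\medskip

{\bf Corollary.} {\em The sheaf $K_\chi$ has rank $|W|$. The inertia group at the origin acts through its abelian tame quotient $X_*(S)\otimes\prod_{\ell'\ne p}\ZZ_{\ell'}(1)$.}

\medskip

Indeed, with finite coefficients the image of the inertia group is an extension of a group of order prime to $p$ by an $\ell$-group, so that Abhyankar's lemma applies.

We fix a generator of $\prod\ZZ_{\ell'}(1)$ and regard $X_*(S)$ as a subgroup of the tame quotient. For $\chi=1$ and coefficients in $\Ql$, each $\lambda\in X_*(S)$ acts unipotently on $V$. Let $\nu_\lambda$ be the logarithm of this operator. The $\nu_\lambda$ commute and depend linearly on $\lambda$. Let
\[ C=\operatorname{Sym}(X_*(S)\otimes\Ql)\,/\,(W\text{-invariants of positive degree}). \]
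This is the cohomology algebra of the flag manifold of the Langlands dual group. It has dimension $|W|$, and its top component $C_N$ is one-dimensional and lies in every non-zero ideal.

\medskip

{\bf Theorem 3.} {\em Let $\chi=1$, and let $\varphi$ be a geometric Frobenius element at the origin. There is an isomorphism $V\simeq C$ under which $\nu_\lambda$ is multiplication by $\lambda$, and $\varphi$ acts on $C_j$ by $q^{N-j}$.}

{\em Proof.} We may assume that $G$ is adjoint, so that $T=S$. We first deform $\chi$. The ring $\hat\Lambda=O[[X_*(S)\otimes\ZZ_\ell]]$ is a domain, and is the limit of the finite local rings $(O/\ell^n)[X_*(S)/\ell^n]$. Let $\hat\chi$ be the tautological character with values in $\hat\Lambda^*$. At each finite level it is defined over a finite extension of $k$. Theorems 1 and 2 give in the limit a free $\hat\Lambda$-module $\hat V$ with an action of $X_*(S)$ whose character is $\sum_w w\hat\chi/\hat\chi$. Reduction of $\hat V$ by the augmentation is a lattice in $V$.

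Twist the action by $\hat\chi$. The characters $w\hat\chi$ are distinct, so over the fraction field of $\hat\Lambda$ the module is their direct sum. Therefore the element $\sum_w[w\lambda]$ of the group ring acts on $\hat V$ by the scalar $\sum_w\hat\chi(w\lambda)$. After reduction,
\[ \sum_{w\in W}\exp\nu_{w\lambda}=|W|\qquad\text{for all }\lambda\in X_*(S). \]
Replacing $\lambda$ by its multiples, we get $\sum_w\nu_{w\lambda}^{\,j}=0$ for all $j>0$. The elements $\sum_w(w\lambda)^j$ span the invariants of degree $j$. Hence $V$ is a $C$-module.

Now restrict $K_1$ to the curve $a_1=\dots=a_r$. The logarithm of the local monodromy at $0$ is $\nu=\nu_{\rho^\vee}$. By \cite{D2}, 1.8.4, the $j$-th graded piece of its monodromy filtration is pure of weight $N+j$. By Theorem 2, Frobenius has the simple eigenvalue $q^N$, of weight $2N$. Consequently $\nu^N\ne0$.

We have $\varphi\nu_\lambda\varphi^{-1}=q^{-1}\nu_\lambda$, and the eigenvalues of $\varphi$ are among $1,q,\dots,q^N$. So $\nu^N$ kills all generalized eigenspaces except the line spanned by the eigenvector $v_0$ with eigenvalue $q^N$, and $\nu^Nv_0\ne0$. The kernel of $C\to V$, $c\mapsto cv_0$, is thus an ideal not containing $C_N$. It is zero, and the map is bijective because the dimensions agree. $\square$

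\bigskip

{\bf 3. The monodromy groups.} From now on the coefficients are $\Ql$. Let $\g\subset\mathfrak{gl}(V)$ be the Lie algebra of the geometric monodromy group of $K_\chi$. It is semisimple because $K_\chi$ is pure (\cite{D2}, 1.3.9 and 3.4.1).

Let $\mathbf h$ act on $C_j$ by $2j-N$. By the hard Lefschetz theorem, multiplication $\mathbf e$ by an ample class extends uniquely to an $\mathfrak{sl}_2$-triple $(\mathbf e,\mathbf h,\mathbf f)$. We will use the following theorem of Looijenga and Lunts (\cite{LL}, (5.8)): {\em for the flag manifold of a simple group, these triples generate the Lie algebra of all infinitesimal automorphisms of a non-degenerate $(-1)^N$-symmetric bilinear form on $C$.}

\medskip

{\bf Theorem 4.} {\em The geometric and the arithmetic monodromy groups of $K_1(N/2)$ coincide. They are equal to $Sp_{|W|}$ if $N$ is odd, and to $SO_{|W|}$ if $N$ is even and $p$ is odd. If $N$ is even and $p=2$, they are equal to $SO_{|W|}$ or $O_{|W|}$.}

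{\em Proof.} The algebra $\g$ contains all $\nu_\lambda$. It is normalized by $\varphi$, and so by Theorem 3 it is graded by $\operatorname{ad}\mathbf h$. Let $\mathbf e=\nu_\lambda$ with $\lambda$ ample. The graded Jacobson--Morozov theorem gives a triple $(\mathbf e,\mathbf h',\mathbf f')$ in $\g$ with $\mathbf h'$ of degree $0$. The difference $\mathbf h-\mathbf h'$ lies both in the kernel and in the image of $\operatorname{ad}\mathbf e$ on $\mathfrak{gl}(V)$. This intersection has only positive degrees. Hence $\mathbf h'=\mathbf h$ and $\mathbf f'=\mathbf f$. Thus $\g$ contains the Lie algebra of Looijenga and Lunts, and in particular acts irreducibly.

By Poincar\'e duality and cleanness, the dual of $K_1(N/2)$ is the same sheaf with $\psi$ replaced by $\psi^{-1}$. Conjugation by $(-1,\dots,-1)\in S(k)$ preserves $R$ and changes the signs of $e$ and $f_a$. Therefore $K_1(N/2)$ is self-dual over $k$. By Schur's lemma the invariant form is proportional to that of Looijenga and Lunts. So both groups equal $Sp_{|W|}$ for odd $N$, and lie between $SO_{|W|}$ and $O_{|W|}$ for even $N$.

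The determinant of $\varphi$ on $V(N/2)$ is $\prod_wq^{d(w)-N/2}=1$, which shows that the two groups coincide. If $p$ is odd, the determinant is a tame character because its order divides $2$. The tame fundamental group of $S_{\bar k}$ is generated by the inertia at the origin, which acts unipotently. Hence the determinant is trivial. $\square$

\medskip

Say that $\chi$ is {\em in general position} if the Kummer sheaf $\chi\circ\lambda$ is geometrically non-trivial for every non-zero $\lambda$ in the coroot lattice of length at most $10\|\rho^\vee\|$. We will use this for the vectors
\[ j\gamma^\vee\ (1\le j\le5),\qquad \gamma^\vee-\gamma'^\vee,\qquad w\varpi_i^\vee-w'\varpi_i^\vee,\qquad 2w\rho^\vee-2w'\rho^\vee, \]
where $\gamma,\gamma'$ are roots and $\varpi^\vee_i$ are the fundamental coweights.

\medskip

{\bf Theorem 5.} {\em Let $\chi$ be in general position. If $-1\notin W$, then $\g=\mathfrak{sl}_{|W|}$. If $-1\in W$, then $\g=\mathfrak{sp}_{|W|}$ for odd $N$, and $\g=\mathfrak{so}_{|W|}$ for even $N$.}

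{\em Proof.} 1) Suppose that $\eta$ has order greater than $5$. We claim that the monodromy of $\mathcal K(\eta)$ is dense in $PGL_2$. It is irreducible because the slopes at $\infty$ are $1/2$. If it were induced, $\mathcal K(\eta)$ would be isomorphic to its twist by a quadratic character. That character would be tame at $0$ and at $\infty$, and the local monodromy at $0$ would give $\eta^2=1$. Finally, the primitive finite subgroups of $PGL_2$ have no elements of order greater than $5$. This proves the claim.

\smallskip

2) The restriction of $\theta_w$ to the $j$-th factor of $S$ is $\chi\circ(w^{-1}\varpi_j^\vee-\varpi_j^\vee)$. So the $\theta_w$ are distinct, and $\theta_w,\theta_{w'}$ agree on all factors but the $i$-th only when $w'\in\{w,s_iw\}$. In particular, the inertia group at the origin acts on $V$ as $\bigoplus\theta_w$.

Let $m$ be the order of $\chi$. After the substitution $a_j=b_j^m$ the sheaf $K_\chi$ is unramified along the coordinate hyperplanes. It extends to a lisse $\mu_m^r$-equivariant sheaf $\tilde K$ on $\AAA^r$ with the same Lie algebra $\g$. We identify $V$ with the stalk of $\tilde K$ at $0$, and denote by $v_x$, where $x=w^{-1}$, the eigenvector corresponding to $\theta_w$. Let $E_{x,y}$ be the matrix units in this basis.

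The restriction of $\tilde K$ to the $i$-th axis splits, under the other $r-1$ factors $\mu_m$, into sheaves of rank $2$ with stalks $\lan v_x,v_{xs_i}\ran$ at the origin. By Theorem 2 and step 1, the monodromy Lie algebra $\g_i\subset\g$ of this restriction maps onto $\mathfrak{sl}_2$ on each of these planes. The $i$-th factor $\mu_m$ normalizes $\g_i$. Up to a common inversion, it acts on $E_{x,xs_i}$ by the character $\chi\circ x\alpha_i^\vee$. These characters are non-trivial, and distinct for distinct roots $x\alpha_i$. A generic vector in an eigenspace of $\g_i$ therefore gives, for each root $\gamma\in W\alpha_i$, an element
\begin{equation}\label{edges}
\sum_{x:\ x\alpha_i=\gamma}c_xE_{x,xs_i}\in\g,\qquad\text{all } c_x\ne0.
\end{equation}

3) Let $\dd$ be the space of diagonal matrices in $\g$, regarded as functions on $W$. Write $x\sim_iy$ if
\[ x\alpha_i=y\alpha_i\quad\text{and}\quad H(x)-H(xs_i)=H(y)-H(ys_i)\ \text{ for all } H\in\dd. \]
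Decompose (\ref{edges}) under $\operatorname{ad}\dd$. We see that the partial sum $E_\Xi$ over each class $\Xi$ of $\sim_i$ lies in $\g$. The set $\Xi s_i$ is also a class, and
\[ [E_\Xi,E_{\Xi s_i}]=\sum_{x\in\Xi}c_xc_{xs_i}(E_{x,x}-E_{xs_i,xs_i})\in\dd. \]
By the definition of $\sim_i$ the non-zero coefficient $c_xc_{xs_i}$ is constant on $\Xi$. Hence $H_\Xi=1_\Xi-1_{\Xi s_i}$ belongs to $\dd$.

We claim that {\em $x\sim_iy$ implies $y=x$ or $ys_i=-x$.} This is clear in rank one. Otherwise let $j$ be a neighbor of $i$ in the Dynkin diagram, and let $\Xi$ be the class of $x$ for $\sim_j$. The function $H_\Xi$ is supported on elements sending $\alpha_j$ to $\pm x\alpha_j$. Since $s_i\alpha_j\ne\pm\alpha_j$, its support contains at most one element of any pair $\{z,zs_i\}$. Thus $H_\Xi(y)-H_\Xi(ys_i)=H_\Xi(x)-H_\Xi(xs_i)=1$, and we have one of the alternatives
\[ (+)\quad y\sim_jx,\qquad\qquad(-)\quad ys_is_j\sim_jx. \]
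Let $\beta_j$ be the projection of $\alpha_j$ to $\alpha_i^\perp$. The isometry $x^{-1}y$ fixes $\alpha_i$. It sends $\beta_j$ to $\beta_j$ in case $(+)$, and to $-\beta_j$ in case $(-)$. For two distinct neighbors $j,j'$ the roots $\alpha_j,\alpha_{j'}$ are orthogonal, and so $\beta_j,\beta_{j'}$ are not. Consequently the sign $\epsilon$ is the same for all neighbors of $i$.

Put $z=y$ if $\epsilon=+$, and $z=ys_i$ if $\epsilon=-$. Call a vertex $j$ {\em good} if $z\sim_jx$ in the first case, and if $zs_j\sim_jx$ in the second. At a good vertex $z\alpha_j=\epsilon x\alpha_j$. We have shown that $i$ and all its neighbors are good. If $j$ and one of its neighbors are good, we repeat the argument at $j$. The good neighbor forces the sign to be $\epsilon$ again, and so all neighbors of $j$ are good. Since the diagram is connected, $z=\epsilon x$. The claim follows.

If $-1\notin W$, all classes are single points. Then $\g$ contains every $E_{x,xs_i}$, and these generate $\mathfrak{sl}(V)$.

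\smallskip

4) Let $-1\in W$. We construct a $\g$-invariant form, working over the geometric generic point $a$ of $S$. Choose $n\in\dot w_0T$ with $e(nvn^{-1})=-f_a(v)$ for $v\in U^-$. The element $n^2=\dot w_0^2$ is central. So also $f_a(nun^{-1})=-e(u)$ for $u\in U$, and $n$ acts on $R\subset X$ by an involution $\iota$.

For $v\in u\dot w_0tU$ in $R$, put $\sigma(v)=(e(u)+f_a(v),\,t)\in\GG_a\times T$. Then $\call=\sigma^*(\psi\boxtimes\chi)$. The point $\iota(v)$ is
\[ nun^{-1}\in(nvn^{-1})\,\dot w_0\,ct^{-1}U, \]
where $c\in T$ is a constant. Thus $\sigma$ intertwines $\iota$ with the involution $(s,t)\mapsto(-s,ct^{-1})$ of $\GG_a\times T$. This involution carries $\psi\boxtimes\chi$ to its inverse. The resulting pairing is symmetric, as one sees at a fixed point. Its inverse image is a symmetric pairing of $\call$ with $\iota^*\call$. Hence $(\alpha,\beta)\mapsto\int\alpha\cup\iota^*\beta$ is a $(-1)^N$-symmetric form on $V=H^N_c(R,\call)$. It is non-degenerate because $H^N_c=H^N$. It is defined over a finite extension of the function field of $S$, and so $\g$ lies in its Lie algebra $\g'$, which has rank $|W|/2$.

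Put $\epsilon_x=1_{\{x\}}-1_{\{-x\}}$. By step 3, $\dd$ contains all $\epsilon_x-\epsilon_{xs_i}$. It therefore contains all $\epsilon_x-\epsilon_y$, and so all odd functions on $W$. Thus $\dd$ is a Cartan subalgebra of $\g'$. If $\mu_x$ denotes the weight of $v_x$, then each $\mu_x-\mu_{xs_i}$ is a root of $\g$. These differences generate the root lattice of $\g'$. The roots of $\g$ form a closed symmetric subsystem of the roots of $\g'$, and such a subsystem contains all roots in its integral span. Hence $\g=\g'$. $\square$

\bigskip

{\bf 4. The Sato--Tate law.} Let $T'$ be a maximal torus of $G$ over $k$ and $\theta$ a character of $T'(k)$. Over $\bar k$ the pair $(T',\theta)$ defines a Kummer sheaf $\chi$ on $T$, unique up to $W$, and $\chi^q=\chi\circ w_\theta$ for some $w_\theta\in W$. If $\chi$ is in general position, its stabilizer in $W$ is trivial. The Deligne--Lusztig character $R_{T'}(\theta)$ is then, up to sign, the character of an irreducible representation \cite{DL}. We say that this representation is in general position.

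For each torus the condition excludes a proportion $O(1/q)$ of the characters. For $GL_n(\FF_q)$, for instance, it holds for all but a proportion $O(1/q)$ of the irreducible representations, and likewise of the cuspidal ones.

Define a compact group $\mathcal H$ by the table
\[ \begin{array}{l|cc}
 & N\ \text{odd} & N\ \text{even}\\ \hline
\text{Steinberg} & USp(|W|) & SO(|W|)\\
\text{general position},\ -1\in W & USp(|W|) & SO(|W|)\\
\text{general position},\ -1\notin W & SU(|W|) & SU(|W|)
\end{array} \]

{\bf Theorem 6.} {\em Assume that $p$ is odd if $\mathcal H$ is orthogonal. For the Steinberg representation $\pi$ and every integer $n\ge0$,
\[ \frac1{|T(k)|}\sum_{t\in T(k)}\big(q^{N/2}J_\pi(\dot w_0t)\big)^n=\int_{\mathcal H}(\tr h)^n\,dh+O(q^{-1/2}). \]
For any representation $\pi$ in general position,
\[ \frac1{|T(k)|}\sum_{t\in T(k)}\big|q^{N/2}J_\pi(\dot w_0t)\big|^{2n}=\int_{\mathcal H}|\tr h|^{2n}\,dh+O(q^{-1/2}). \]
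The implied constants depend only on $n$ and the root datum. Hence along any sequence with $q\to\infty$ the numbers $q^{N/2}J_\pi(\dot w_0t)$, respectively their absolute values, become distributed as $\tr h$, respectively $|\tr h|$, for Haar-random $h\in\mathcal H$.}

{\em Proof.} We first express $\pm q^NJ_\pi(\dot w_0t)$ as the trace function of a lisse sheaf $\calb$ on $T$ which over a finite extension $k'$ of $k$ is isomorphic to $\chi^{-1}\otimes a^*K_\chi$. For the Steinberg representation this is (\ref{bessel}).

In general we use the theorem of Lusztig and Shoji \cite{L,Sh}: $R_{T'}(\theta)$ is, up to sign, the trace function of the Grothendieck--Springer complex induced from the Kummer sheaf of $\theta$, with a Frobenius structure which becomes the standard one over a splitting field $k'$ of $T'$. Define $\calb[-N]$ by integrating this complex over $\dot w_0tU$ against $\psi\circ e$. Over $k'$ we obtain an integral over the pairs $(u,x)\in U\times X$ with $\dot w_0tux=x$. For fixed $x$ the admissible $u$, if any, form a coset of the stabilizer of $x$ in $U$. The Kummer factor is constant on this coset, and $\psi\circ e$ has no cohomology on it unless $x\in C_{w_0}$. The remaining pairs are parametrized by $ux\in R$, and give the sheaf version of (\ref{bessel}). (Depending on conventions, $\chi$ may have to be replaced here by $\chi^{-1}$, which is also in general position.)

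The sheaf $\calb$ is pure of weight $N$. The map $a:T\to S$ is a translate of a surjective homomorphism, so the geometric monodromy group of $\calb$ has the Lie algebra $\g$. Let $G^0$ be the corresponding connected group; its compact form is $\mathcal H$. In the Steinberg case both monodromy groups of $\calb(N/2)$ are equal to $G^0$ by Theorem 4.

In the other case we claim that the arithmetic monodromy group lies in $\GG_m\cdot G^0$. It normalizes $G^0$, so only the orthogonal case needs an argument, and there the obstruction is a character of order at most $2$. Since $p$ is odd, this character is tame. The inertia group of $K_\chi$ at the origin centralizes the Cartan subalgebra $\dd$, and so the character is geometrically trivial.

To evaluate it on a Frobenius element, restrict $\calb$ to the curve $t=(2\rho^\vee)(s^{-1})$. The inertia group at $s=0$ acts on the lines $\Ql v_x$ by the distinct characters $\chi\circ x(2\rho^\vee)$. A Frobenius element at $s=0$ raises these characters to the power $q^{\pm1}$. It therefore normalizes $\dd$ and permutes the lines by the translation $x\mapsto w_\theta^{\pm1}x$. An element of $\GG_m\cdot O_{|W|}$ which normalizes $\dd$ lies in $\GG_m\cdot SO_{|W|}$ exactly when it permutes the weight lines evenly. A translation of a finite group can be odd only if the Sylow $2$-subgroup is cyclic. In our case $-1$ and a reflection generate a non-cyclic group of order $4$. This proves the claim.

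Let $\mathcal M$ be $\calb(N/2)^{\otimes n}$ in the first case, and $(\calb\otimes\calb^\vee)^{\otimes n}$ in the second. This sheaf is pure of weight $0$. By what we have proved, its geometric coinvariants are the coinvariants of $G^0$, and Frobenius acts on them trivially. Their dimension is the integral over $\mathcal H$. The sign of the trace function is immaterial, since $-1\in\mathcal H$ in the first case. The trace formula and Deligne's theorem now give the asserted formulas, with an error bounded by a constant times $q^{-1/2}\sum_j\dim H^j_c(T_{\bar k},\mathcal M)$.

Geometrically, $\mathcal M$ is obtained from Artin--Schreier and Kummer sheaves by a fixed sequence of tensor products, duals, and direct and inverse images under morphisms defined over $\ZZ$. By the continuity theorem of \cite{SFFK}, the Betti numbers of such a sheaf are bounded independently of $p$, $q$ and the characters. Finally, all our measures are supported in $[-|W|,|W|]$, so that convergence of moments implies weak convergence. $\square$

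\medskip

{\em Example.} 3) The sums of Example 2, divided by $q^{3/2}$, are distributed as traces in $USp(6)$ in every characteristic. For a cuspidal representation of $GL_n(\FF_q)$ in general position with $n\ge3$, the group is $SU(n!)$, again in every characteristic.

\medskip

Bessel functions of $GL_n(\FF_q)$ were introduced by S.~Gelfand \cite{Ge}. Beyond rank one, their connection with monodromy groups was known on small Bruhat cells, where the values depend on one parameter modulo the center. Zelingher \cite{Z} identified such values for $GL_n$ with traces on exterior powers of Kloosterman sheaves. Cass, Gu and Zelingher \cite{CGZ} wrote the Bessel function of a principal series as a sum over a geometric crystal; formula (\ref{bessel}) is a case of their formula. For cells attached to minuscule parabolic subgroups they identified the sum, following Lam and Templier \cite{LT}, with a Kloosterman sheaf of Heinloth, Ng\^o and Yun \cite{HNY}. They leave non-minuscule cells and other generic representations for future work. On minuscule cells the monodromy comes from the Langlands dual group. Theorems 4 and 5 show that on the open cell it is far larger. To our knowledge, the distribution on the open cell had not been determined for any irreducible root system of rank greater than one.

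Several of our intermediate steps have predecessors.

\medskip

1) The sums $\Kl_\chi$ are finite field analogues of the mirror integrals of flag manifolds. Over $\mathbb C$, Givental \cite{Gi} showed in type $A$ that these integrals form a local system of rank $|W|$ whose monodromy is given by multiplication in the cohomology of the flag manifold; see \cite{Ch} for the mirror theorem in all types. Theorem 3 is the $\ell$-adic counterpart. The idea that the Lie algebra of \cite{LL} corresponds to monodromy under mirror symmetry appears, for abelian varieties, in \cite{GLO}.

\medskip

2) Campbell \cite{C} identified the nearby cycles of a degenerating family of Whittaker $\mathcal D$-modules with the big projective module, whose endomorphism algebra is $C$ by Soergel's theorem \cite{So}. The deformation argument in Theorem 3 follows the pattern of Soergel's theory.

\medskip

3) Cleanness of $\delta$ and Lemma 2 are standard properties of Whittaker sheaves (compare \cite{BY}). The filtration in Theorem 2 is an analogue of the Bruhat filtration of a Jacquet module \cite{BZ}.

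\medskip

Two cases are not settled here. For $p=2$ and orthogonal $\g$ we have not excluded the second component of the orthogonal group. For non-trivial $\chi$ not in general position, Theorems 1 and 2 hold but we have not computed $\g$. It can be smaller there, as the Sali\'e sums show already in rank one.

\end{document}
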